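\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\jn}{\langle n\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the inviscid limit outside a disk\\ for data analytic near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

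\begin{abstract}
Nguyen and Nguyen \cite{NN22} proved the inviscid limit for the Navier--Stokes equations outside a disk, together with the bound $C(\nu t)^{-1/2}$ on the boundary vorticity, for data that are analytic only near the boundary. Their proof rests on the nonlocal boundary condition for the vorticity and on the Green function of the Stokes problem. We give a short proof that uses neither. The nonnegative Fourier modes of $u_r-iu_\theta$ determine the flow, and they solve scalar heat equations with a Dirichlet condition and an explicit source. We estimate them in a supremum norm, using only the Gaussian kernel and two first-order ordinary differential equations.
\end{abstract}

\section{Introduction}

Let $\Omega=\{x\in\RR^2:|x|>1\}$ and $0<\nu\le1$. We study the Navier--Stokes equations
\begin{equation}\label{NS}
\pt_tu^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu,\qquad \dv u^\nu=0
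\end{equation}
in $\Omega$, with the no-slip condition. The question is whether $u^\nu$ converges in $L^2(\Omega)$, on a time interval independent of $\nu$, to a solution of the Euler equations
\begin{equation}\label{Euler}
\pt_tu^0+u^0\cdot\nabla u^0+\nabla p^0=0,\qquad \dv u^0=0,\qquad u^0\cdot x|_{\pt\Omega}=0 .
\end{equation}
An Euler flow slips along the wall, so a layer of large vorticity forms there. By Kato's theorem \cite{Kato}, convergence is equivalent to the vanishing of the energy dissipation in a strip of width $\nu$. This is not known for general smooth data, but it is known for data that are analytic near the wall. The purpose of this paper is to give a simple proof of that fact for the exterior of a disk.

\subsection{Previous results}

\noindent\underline{The half-space.} Sammartino and Caflisch \cite{SC} justified Prandtl's expansion for analytic data, and Wang, Wang and Zhang \cite{WWZ} later did so by energy methods. Maekawa \cite{Mae} treated vorticity supported away from the wall, using the boundary condition for the vorticity. Nguyen and Nguyen \cite{NN18} combined that condition with pointwise bounds on the Stokes Green function to prove the inviscid limit without an expansion. Kukavica, Vicol and Wang \cite{KVW} then showed that analyticity is needed only near the wall.

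\medskip\noindent\underline{Bounded domains.} Bardos, Nguyen, Nguyen and Titi \cite{BNNT} extended the vorticity method to planar domains with analytic boundary, by perturbing from the half-space.

\medskip\noindent\underline{The exterior of a disk.} A result for analytic data was announced by Caflisch and Sammartino \cite{CS}. The linear problem was solved explicitly by Lombardo, Caflisch and Sammartino \cite{LCS}, and in vorticity form by Gorshkov \cite{Gor}. The nonlinear theorem that we reprove is \cite[Theorem 1.2]{NN22}.

\subsection{Velocity formulation}

We use polar coordinates, write $u_r,u_\theta$ for the polar components of a vector field, and expand functions as $f=\sum_nf_n(r)e^{in\theta}$. With $\nabla^\perp=(\pt_2,-\pt_1)$, the vorticity is
\[
\omega=\curl u=\nabla^\perp\cdot u=\tfrac1r\pt_\theta u_r-\tfrac1r\pt_r(ru_\theta).
\]
The Biot--Savart law is $u=\nabla^\perp\psi$, where $\Delta\psi=\omega$ and $\psi|_{r=1}=0$. As in \cite{NN22}, the nonzero modes of $\psi$ are those with finite Dirichlet integral, and the zero mode satisfies $\psi_0'(1)=0$.

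The theorem in \cite{NN22} is phrased for the vorticity equation, with a boundary condition which expresses that $\pt_tu^\nu_\theta=0$ on $\pt\Omega$. In terms of the velocity, that problem is \eqref{NS} with
\begin{equation}\label{BC}
u^\nu|_{t=0}=u^\nu_0,\qquad u^\nu|_{\pt\Omega}=u_0^\nu|_{\pt\Omega},
\end{equation}
where $u_0^\nu$ is the Biot--Savart velocity of $\omega_0^\nu$. This is the no-slip problem when $u_0^\nu$ vanishes on $\pt\Omega$, but we do not need to assume that it does. Throughout, $u^\nu$ is the unique strong solution of \eqref{NS}, \eqref{BC}; see Section~\ref{sec-fixed}.

\subsection{Main result}

\begin{definition}[\cite{NN22}]
Fix $\delta_0>0$ and let $P_\rho=\{r\in\CC:1\le\Re r\le1+\delta_0,\ |\Im r|\le\rho(\Re r-1)\}$. For a function $f$ on $[1,1+\delta_0]$ with a holomorphic extension to the interior of $P_\rho$, set
$\|f\|_{L^1_\rho}=\sup_{0\le\sigma<\rho}\|f\|_{L^1(\pt P_\sigma)}$.
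\end{definition}

Only the two sides of $\pt P_\sigma$ that meet at $r=1$ will be used.

\begin{theorem}\label{main}
Let $r^2\omega_0^\nu\in H^3([1,\infty)\times\TT)$ for each $\nu$. Suppose that there are $\eps_0,\rho_0,M>0$, independent of $\nu$, such that
\begin{equation}\label{hyp}
\|r^2\omega_0^\nu\|_{H^3([1+\delta_0/2,\infty)\times\TT)}+\sum_{n\in\ZZ}e^{\eps_0|n|}\|\omega^\nu_{0,n}\|_{L^1_{\rho_0}}\le M .
\end{equation}
Then there are $T,C>0$, depending only on $\delta_0,\eps_0,\rho_0,M$, such that
\begin{equation}\label{vort}
\|\omega^\nu(t)\|_{L^\infty(\pt\Omega)}\le\|\omega^\nu(t)\|_{L^\infty(\Omega)}\le C(\nu t)^{-1/2},\qquad 0<t\le T .
\end{equation}
If $\|u_0^\nu-u_0\|_{L^2(\Omega)}\to0$ for some $u_0$, in particular if the data do not depend on $\nu$, then there is a unique solution $u^0$ of \eqref{Euler} with initial value $u_0$ such that
\begin{equation}\label{limit}
\sup_{0\le t\le T}\|u^\nu(t)-u^0(t)\|_{L^2(\Omega)}\to0\qquad\text{as }\nu\to0 .
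\end{equation}
\end{theorem}

\begin{remark}
Convergence of the data is implicit in \cite{NN22}, since it is \eqref{limit} at $t=0$. The Sobolev norm in \eqref{hyp} has to be uniform only away from the wall. The proof also shows that $u^0$ is the only Euler solution with initial value $u_0$ in its regularity class, and that it agrees with the classical solution whenever there is one.
\end{remark}

\subsection{Difficulties and main ideas}

The vorticity is large at the wall, and its boundary condition is nonlocal and inhomogeneous. In \cite{NN22} this calls for the Green function bounds of \cite{NN18}, a rescaling, a perturbation analysis of the Dirichlet--Neumann operator, separate estimates for the boundary trace, and elliptic estimates in three regions. All of these steps disappear if one works with the velocity, which stays bounded.

The usual obstacle to doing so is the harmonic pressure created by viscosity at the wall. Its $n$th mode is a multiple of $r^{-|n|}$. But the pressure enters the equation for $W_n=(u_r-iu_\theta)_n$ only through $p_n'+np_n/r$, and for $n\ge0$ this expression annihilates $r^{-|n|}$. Hence $W_n$, $n\ge0$, solves a heat equation with a \emph{Dirichlet} condition and a source that is explicit in $u\cdot\nabla u$. Since $u$ is real and divergence free, these modes determine $u$. The analytic estimates then come from the Gaussian kernel, and \eqref{vort} is the usual gradient bound for the heat equation.

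This way of removing the pressure is a circular version of Ukai's reduction \cite{Ukai}, whose half-space form is used in \cite{SC}. For linear problems outside a disk, related reductions appear in \cite{LCS,EHL,Gor}. Several other ideas are also borrowed. Conical domains of analyticity and the splitting $u_r\pt_r=(u_r/y)\,y\pt_y$, where $y=r-1$, are taken from \cite{SC,NN18}. A radius of analyticity that vanishes at a finite distance from the wall, matched with a Sobolev estimate beyond it, is due to \cite{KVW}. Curvature is treated as a perturbation in a thin collar, as in \cite{BNNT,NN22}, although here it is only a potential. The weighted norm in Section~\ref{sec-nonlinear} is the Cauchy--Kovalevskaya device of \cite{Asano,Caf}. Our contribution is to show that in Ukai's variable these ideas close the nonlinear problem directly in a supremum norm. The only result on the Navier--Stokes equations that we quote is their classical solvability for fixed $\nu$.

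\section{Reduced equations and locally analytic spaces}

We drop the superscript $\nu$ until Section~\ref{sec-proof}. Set $y=r-1$, $\jn=1+|n|$ and $\eps_1=\min\{\eps_0,\log(1+\delta_0)\}$, and fix
\[
L=\min\{L_*,\delta_0/2,\rho_0/2,\eps_1/2\},\qquad \delta=L/8,\qquad R=1+L .
\]
Here $L_*\le1/10$ is an absolute constant chosen in Proposition~\ref{prop-S}. Constants $C$ may depend on $\delta_0,\eps_0,\rho_0,M$, but never on $\nu$, $n$, $t$ or the radius $\rho$ below. We use three smooth cutoff functions of $y$:
\[
\zeta=\begin{cases}0,&y\le\delta,\\1,&y\ge2\delta,\end{cases}\qquad
\eta=\begin{cases}1,&y\le5\delta,\\0,&y\ge6\delta,\end{cases}\qquad
\chi=\begin{cases}1,&y\le6\delta,\\0,&y\ge7\delta.\end{cases}
\]

\subsection{The solution at fixed viscosity}\label{sec-fixed}

We first subtract a stationary field that carries the boundary value and the circulation at infinity. Let $\psi$ be the initial stream function, and put
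\[
h=\pt_r\psi|_{r=1},\quad \kappa=\int_1^\infty\omega_{0,0}\,r\,dr,\quad
\Psi=h(\theta)\frac{r-1}{r^2}+\kappa\Big(\log r+\frac1r-1\Big),\quad \Theta=\nabla^\perp\Psi .
\]

\begin{lemma}\label{lem-Theta}
We have $|h_n|\le Ce^{-\eps_1|n|}$ and $|\nabla^k\Theta|\le C_kr^{-1-k}$ for $k\ge0$. The field $v_0=u_0-\Theta$ vanishes on $\pt\Omega$, and $\|v_0\|_{L^2(\Omega)}\le C$.
\end{lemma}

\begin{proof}
By \eqref{hyp} and the Cauchy--Schwarz inequality, the numbers $m_n=\int_1^\infty|\omega_{0,n}|\,r\,dr$ satisfy $\sum m_n^2\le C$. In particular $|\kappa|\le C$. We have $h_0=0$. For $n\neq0$, Green's formula gives $h_n=-\int_1^\infty r^{1-|n|}\omega_{0,n}\,dr$, so $|h_n|\le\|\omega_{0,n}\|_{L^1_{\rho_0}}+(1+\delta_0)^{-|n|}m_n$. The first two bounds follow. Since $\Psi=0$ and $\pt_r\Psi=h$ at $r=1$, the field $v_0$ vanishes there.

For $n\ne0$, the energy $I_n=\int_1^\infty(|\psi_n'|^2+n^2r^{-2}|\psi_n|^2)\,r\,dr$ satisfies $\sup|\psi_n|^2\le I_n\le m_n\sup|\psi_n|$. Hence $I_n\le m_n^2$. The nonradial part of $\Psi$ contributes $O(r^{-2})$ to $\Theta$. Finally,
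$\psi_0'-\Psi_0'=\kappa r^{-2}-r^{-1}\int_r^\infty\omega_{0,0}\,s\,ds=O(r^{-3/2})$.
These three facts give the $L^2$ bound.
\end{proof}

For $v=u-\Theta$, the problem \eqref{NS}, \eqref{BC} reads
\begin{equation}\label{Stokes}
\pt_tv-\nu\Delta v+\nabla p=-F,\quad \dv v=0,\quad v|_{\pt\Omega}=0,\qquad F=u\cdot\nabla u-\nu\Delta\Theta .
\end{equation}
This is the two-dimensional Navier--Stokes system with a stationary $H^1$ force and linear lower-order terms with smooth bounded coefficients. The datum $v_0$ is divergence free, and it lies in $H^2\cap H^1_0(\Omega)$ because $\curl v_0\in H^1(\Omega)$. By the classical theory (see \cite[Chapter 6]{Lad} and \cite[Chapter III]{Temam}), there is a unique global solution, and
\begin{equation}\label{reg}
v\in C([0,1];H^2\cap H^1_0)\cap C^1([0,1];L^2)\cap L^2(0,1;H^3),\qquad\nabla p\in C([0,1];L^2).
\end{equation}
No uniformity in $\nu$ is asserted here.

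The solution is smoother away from the wall. After multiplication by a cutoff that vanishes near $\pt\Omega$, the vorticity solves a heat equation on $\RR^2$ with $H^3$ data and a source in $L^2_tH^1$. It thus belongs to $L^2_tH^3$ away from the wall. Repeating the argument, now with a source in $L^2_tH^2$, gives $\omega\in C_tH^3\cap L^2_tH^4$ on $\{y>a\}$ for every $a>0$. For vector fields on $\RR^2$, Plancherel's theorem gives
\begin{equation}\label{divcurl}
\|V\|_{H^4}\le C\big(\|V\|_{L^2}+\|\dv V\|_{H^3}+\|\curl V\|_{H^3}\big).
\end{equation}
By this inequality and interior elliptic regularity, the quantity
\[
Y(t)=\|v(t)\|_{H^4(\{y>\delta\})}
\]
is bounded on $[0,1]$ for each fixed $\nu$.

\subsection{The scalar problem}

The following lemma is the basis of the proof.

\begin{lemma}\label{lem-key}
Let $W=v_r-iv_\theta$. For every $n\ge0$ we have $W_n|_{r=1}=0$ and
\begin{equation}\label{heatW}
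\pt_tW_n-\nu\Big(\pt_r^2+\frac1r\pt_r-\frac{(n-1)^2}{r^2}\Big)W_n
=iF_{\theta,n}-\frac nr\int_r^\infty\Big(\frac rs\Big)^n(F_r+iF_\theta)_n\,ds .
\end{equation}
Moreover,
\begin{gather}
v_{r,n}=\frac nr\int_1^r\Big(\frac sr\Big)^nW_n\,ds,\qquad v_{\theta,n}=i(W_n-v_{r,n}),\label{recover}\\
i(\curl v)_n=W_n'-\frac{n-1}rW_n .\label{curlW}
\end{gather}
\end{lemma}

\begin{proof}
In Cartesian components, $W=e^{i\theta}(v_1-iv_2)$. So $W_n$ is the mode $n-1$ of $v_1-iv_2$, and by \eqref{Stokes} the left side of \eqref{heatW} equals $iF_{\theta,n}-Q_n$, where
\[
Q_n=p_n'+\frac nrp_n+F_{r,n}.
\]
On the $n$th mode the Laplacian factors as $(\pt_r-\frac{n-1}r)(\pt_r+\frac nr)$. Therefore $\Delta p=-\dv F$ becomes
\[
Q_n'-\frac{n-1}rQ_n=-\frac nr(F_r+iF_\theta)_n .
\]
One solution is $\frac nr\int_r^\infty(r/s)^n(F_r+iF_\theta)_n\,ds$. It vanishes for $n=0$, and it is $O(1/r)$ for $n\ge1$ because $F\in L^2(\Omega)$. Every other solution differs from it by $cr^{n-1}$ with $c\ne0$, and so is not in $L^2(r\,dr)$. Since $Q_n\in L^2(r\,dr)$, this proves \eqref{heatW}.

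Incompressibility reads $(rv_{r,n})'+inv_{\theta,n}=0$, that is, $(r^{n+1}v_{r,n})'=nr^nW_n$. This gives \eqref{recover}. Using it to eliminate $v_{r,n}'$ from $W_n'$ gives \eqref{curlW}.
\end{proof}

We localize to $0<y<L$ and remove the first-order term. Our unknown is
\[
w=\sum_{n\ge0}w_ne^{in\theta},\qquad w_n=\chi r^{1/2}W_n .
\]
For any series $\tilde w$ with nonnegative modes, let $\cV\tilde w$ be the vector field whose modes $n\ge0$ are given by \eqref{recover} with $r^{-1/2}\tilde w_n$ in place of $W_n$. Its negative modes are defined by the reflection $f_{-n}(y)=\overline{f_n(\bar y)}$. This field is divergence free and tangent to $\pt\Omega$. Since \eqref{recover} involves only $s\le r$, we have $\cV w=v$ for $y\le6\delta$. Define also
\begin{gather*}
(\Pi F)_n=\chi r^{1/2}\Big(iF_{\theta,n}-\frac nr\int_r^R\Big(\frac rs\Big)^n(F_r+iF_\theta)_n\,ds\Big),\qquad n\ge0,\\
\cN(\tilde w)=\Pi\big(\eta\,(U\cdot\nabla U-\nu\Delta\Theta)\big),\qquad U=\Theta+\cV\tilde w .
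\end{gather*}
Then \eqref{heatW} becomes
\begin{equation}\label{eqw}
\pt_tw_n-\nu(\pt_y^2-n^2+b_n)w_n=\cN(w)_n+g_n,\qquad w_n|_{y=0}=0,
\end{equation}
where $b_n=n^2(1-r^{-2})+(2n-\frac34)r^{-2}$ and
\begin{equation}\label{defg}
\begin{gathered}
g_n=\big(\Pi((1-\eta)F)\big)_n-\nu(2\chi'\pt_y+\chi'')(r^{1/2}W_n)-\chi r^{-1/2}\Big(\frac rR\Big)^nc_n,\\
c_n=n\int_R^\infty\Big(\frac Rs\Big)^n(F_r+iF_\theta)_n\,ds .
\end{gathered}
\end{equation}
The term $g$ depends only on the solution in $\{y\ge5\delta\}$.

\subsection{Analytic norms near the boundary}

For $0\le\rho\le5\delta$, consider the convex lens
\[
D_\rho=\{y\in\CC:|\Im y|<\Re y\,(\rho-\Re y)\},
\]
which is empty for $\rho=0$. We extend $\eta$ and $\chi$ to it by $1$. Let $Z=\phi\,\pt_y$, where $\phi(y)=y(1-y/L)$, and set
\[
\|f\|_\rho=\sum_n\ \sup_{y\in D_\rho\cup(0,L)}e^{\frac12|n|(\rho-\Re y)_+}|f_n(y)|,\qquad
\|f\|_{k,\rho}=\sum_{i+j\le k}\|\pt_\theta^iZ^jf\|_\rho .
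\]
The Banach space $X^k_\rho$ consists of the series with $\|f\|_{k,\rho}<\infty$ whose coefficients are $C^k$ on $(0,L)$ and holomorphic in $D_\rho$. We write $|f|_{k,\rho}$ when the suprema are taken over $D_\rho$ only. The norm of a coefficient $f_n$ means that of $f_ne^{in\theta}$, and the norm of a vector field is that of its polar components.

These norms are nondecreasing and left continuous in $\rho$. The weight is submultiplicative in $n$, so $\|ff'\|_\rho\le\|f\|_\rho\|f'\|_\rho$ for any two series $f,f'$. The weight is also at most $e^{L|n|/2}$, so Lemma~\ref{lem-Theta} and the formula for $\Psi$ give
\begin{equation}\label{Theta-an}
\|\Theta\|_{2,5\delta}+\|\Delta\Theta\|_{1,5\delta}\le C .
\end{equation}

\begin{lemma}
With Sobolev norms taken over $\{0<y<L\}$,
\begin{equation}\label{embed}
\|f\|_0\le C\|f\|_{H^1}^{3/4}\|f\|_{H^2}^{1/4}.
\end{equation}
For $3\delta\le\rho<\rho'\le5\delta$,
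\begin{equation}\label{Cauchy}
|f|_{2,\rho}\le\frac C{\rho'-\rho}\|f\|_{1,\rho'},\qquad
\|f\|_{2,\rho}\le|f|_{2,\rho}+C\|f\|_{H^4(\{\delta<y<L\})}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_n=\jn\|f_n\|_{L^2}+\|\pt_yf_n\|_{L^2}$. Then
$\sup|f_n|\le C\jn^{-1/2}a_n=C\jn^{-3/4}a_n^{3/4}(\jn a_n)^{1/4}$,
and H\"older's inequality gives \eqref{embed}. The same bound on $(\delta,L)$ gives the second part of \eqref{Cauchy}, because the weight equals $1$ on $[\rho,L)$.

For the first part, let $y\in D_\rho$. The derivative $\pt_\theta$ is handled by $|n|e^{-|n|(\rho'-\rho)/2}\le2/(\rho'-\rho)$. Next, the disk with center $y$ and radius $\frac14(\rho'-\rho)\Re y$ lies in $D_{\rho'}$, and its points $z$ satisfy $\rho'-\Re z\ge\rho-\Re y$. Since $|\phi(y)|\le4\Re y$, Cauchy's estimate on this disk handles $Z$.
\end{proof}

All our integral operators will be estimated in the same way. For $y\in D_\rho$, let $\gamma_y$ be the polygonal path with vertices $0,y,\rho,L$. For real $y$, let $\gamma_y=[0,L]$. This path is a graph over $[0,L]$ with slope at most $L$. By Cauchy's theorem it may replace $[0,L]$ in the integral of a bounded function that is holomorphic in $D_\rho$. The weights at $y$ and $z$ differ by a factor of at most $e^{|n||\Re(y-z)|/2}$. Hence, if $|k(y,z)|\le m(\Re(y-z))$ for $z\in\gamma_y$, then
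\begin{equation}\label{Schur}
\Big\|\int_{\gamma_y}k(y,z)f_n(z)\,dz\Big\|_\rho\le2\|f_n\|_\rho\int_\RR m(a)e^{|n||a|/2}\,da .
\end{equation}

\section{The Stokes problem}

By Lemma~\ref{lem-key}, the Stokes problem has become the linear part of \eqref{eqw}. Let $H_\tau(\xi)=(4\pi\tau)^{-1/2}e^{-\xi^2/4\tau}$ and
\[
G_n(\tau)f_n(y)=e^{-n^2\tau}\int_0^L\big(H_\tau(y-z)-H_\tau(y+z)\big)f_n(z)\,dz .
\]

\begin{lemma}\label{lem-G}
There is an absolute constant $C_*$ such that, for $\tau>0$, $0\le\rho\le5\delta$ and $j=0,1,2$,
\[
\|\pt_y^jG_n(\tau)f_n\|_\rho\le C_*\tau^{-j/2}e^{-n^2\tau/2}\|f_n\|_\rho,\qquad
\|G_n(\tau)f_n\|_{1,\rho}\le C_*e^{-n^2\tau/2}\|f_n\|_{1,\rho}.
\]
\end{lemma}

\begin{proof}
All constants in this proof are absolute. The function $G_n(\tau)f_n$ is entire, and we move the integral to $\gamma_y$. For $z\in\gamma_y$, put $a=\Re(y-z)$. Both $\xi=y-z$ and $\xi=y+z$ satisfy $|\Im\xi|\le\frac12|\Re\xi|$ and $|\Re\xi|\ge|a|$. Thus $\Re(\xi^2)\ge\frac34(\Re\xi)^2$, and
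\[
\tau^{j/2}|H^{(j)}_\tau(\xi)|+|\xi H_\tau'(\xi)|\le C\tau^{-1/2}e^{-a^2/6\tau}.
\]
Since $\frac12|n||a|\le\frac{a^2}{8\tau}+\frac12n^2\tau$, the first estimate follows from \eqref{Schur}.

For the second it remains to apply $Z$. As $\phi(0)=\phi(L)=0$, an integration by parts gives
\begin{align*}
e^{n^2\tau}ZG_n(\tau)f_n={}&\int_0^LH_\tau(y-z)\,(Zf_n+\phi'f_n)(z)\,dz\\
&+\int_0^L\Big[(\phi(y)-\phi(z))H_\tau'(y-z)-\phi(y)H'_\tau(y+z)\Big]f_n(z)\,dz .
\end{align*}
On $\gamma_y$ we have $|\phi'|\le3$, $|\phi(y)-\phi(z)|\le3|y-z|$ and $|\phi(y)|\le4|y+z|$. So the same kernel bounds apply.
\end{proof}

We include the potential by the usual series, in which $*$ is convolution in $\tau$:
\[
S_n=G_n+G_n*b_nG_n+G_n*b_nG_n*b_nG_n+\cdots=G_n+G_n*b_nS_n .
\]
Let $G$, $S$ and $b$ act on the mode $n\ge0$ by $G_n$, $S_n$ and $b_n$.

\begin{proposition}\label{prop-S}
Let $L_*=\min\{1/10,1/(48C_*)\}$. There is $C_1\ge1$ such that, for $0<\tau\le1$ and $0\le\rho\le5\delta$,
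\[
\|S(\tau)f\|_{1,\rho}\le C_1\|f\|_{1,\rho},\qquad \|S(\tau)f\|_{1,\rho}\le C_1\tau^{-1/2}\|f\|_\rho .
\]
\end{proposition}

\begin{proof}
We have $|1-r^{-2}|+|Zr^{-2}|\le6L$. So multiplication by $b_n$ has norm at most $\lambda_n=6Ln^2+4n+2$ on $X^0_\rho$ and on $X^1_\rho$, and $C_*\lambda_n\le n^2/4+C$. By Lemma~\ref{lem-G}, the norm of $S_n(\tau)$ on either space is at most
\[
C_*e^{-n^2\tau/2}\sum_{j\ge0}\frac{(C_*\lambda_n\tau)^j}{j!}\le Ce^{-n^2\tau/4}.
\]
This proves the first estimate. With $S_n=G_n+G_n*b_nS_n$ it also gives
\[
\jn\|S_n(\tau)f_n\|_\rho+\|\pt_yS_n(\tau)f_n\|_\rho\le C\big(\jn+\tau^{-1/2}+\jn^2\tau^{1/2}\big)e^{-n^2\tau/4}\|f_n\|_\rho .
\]
The right side is at most $C\tau^{-1/2}\|f_n\|_\rho$. Now sum over $n$.
\end{proof}

Extended by zero, $w_n$ solves a Dirichlet heat equation on $y>0$ with a source supported in $[0,L]$. By \eqref{reg}, both $w_n$ and this source are bounded for each fixed $n$ and $\nu$. Hence, for $0\le t_0\le t\le1$,
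\begin{equation}\label{DuhG}
w(t)=G(\nu(t-t_0))w(t_0)+\int_{t_0}^tG(\nu(t-s))\big(\nu bw+\cN(w)+g\big)(s)\,ds .
\end{equation}
Time integrals are taken for each fixed $n$ and $y$. Iterating in the term $\nu bw$, we obtain
\begin{equation}\label{DuhS}
w(t)=S(\nu(t-t_0))w(t_0)+\int_{t_0}^tS(\nu(t-s))\big(\cN(w)+g\big)(s)\,ds .
\end{equation}

\section{Elliptic estimates}

\subsection{The velocity and the pressure}

\begin{lemma}\label{lem-ell}
For $0\le\rho\le5\delta$ and $k=0,1,2$,
\[
\|\cV f\|_{k,\rho}\le C\|f\|_{k,\rho},\qquad\|\Pi F\|_{k,\rho}\le C\|F\|_{k,\rho}.
\]
\end{lemma}

\begin{proof}
Multiplication by $\chi$ or by a fixed power of $r$ is bounded. It thus suffices to treat, for $n\ge1$,
\[
J^-f_n=\frac nr\int_1^r\Big(\frac sr\Big)^nf_n\,ds,\qquad J^+f_n=\frac nr\int_r^R\Big(\frac rs\Big)^nf_n\,ds .
\]
Along $\gamma_y$, the derivative of $\log|1+z|$ with respect to $\Re z$ is at least $1-2L\ge\frac34$. Therefore
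\begin{equation}\label{ratio}
\Big|\frac{1+z}{1+z'}\Big|\le e^{-\frac34\Re(z'-z)}\qquad\text{for }z,z'\in\gamma_y,\quad\Re z\le\Re z' .
\end{equation}
So \eqref{Schur} applies with $m(a)=ne^{-3n|a|/4}$, and $\|J^\pm f_n\|_\rho\le16\|f_n\|_\rho$. Both operators commute with $\pt_\theta$, and
\[
\pt_yJ^\pm f_n=\frac{\pm n-1}rJ^\pm f_n\mp\frac nrf_n .
\]
A radial derivative therefore costs one tangential derivative, and the cases $k=1,2$ follow.
\end{proof}

\subsection{The initial data}

\begin{lemma}\label{lem-data}
We have $\|w(0)\|_{1,5\delta}+\|\omega_0\|_{H^3(\{y>\delta\})}\le C_0$, with $C_0$ independent of $\nu$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{0<\Re y\le\frac34\delta_0,\ |\Im y|\le\frac12\rho_0\Re y\}$. This set contains $D_{5\delta}\cup(0,L)$. For $y\in\Sigma$, apply the mean value inequality on a disk of radius $c|y|$ inside the pencil, and integrate first along the rays from its vertex. This gives
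\[
|y\,\omega_{0,n}|\le C\|\omega_{0,n}\|_{L^1_{\rho_0}}\le Ce^{-\eps_0|n|}\qquad\text{on }\Sigma .
\]
Cauchy's estimates then bound the derivatives of $\omega_0$ on $\delta\le y\le\delta_0/2$. Together with \eqref{hyp}, this proves the Sobolev bound.

Next, $q=\curl v_0=\omega_0-\Delta\Psi$ satisfies $|yq_n|+\int_{[0,y]}|q_n|\,|dz|\le C\jn^2e^{-\eps_1|n|}$ on $\Sigma$. By \eqref{curlW}, at $t=0$ we have $W_n=i\int_1^r(r/s)^{n-1}q_n\,ds$. On $D_{5\delta}\cup(0,L)$, where $1\le|r|\le1+L$, it follows that
\[
|W_n|+|ZW_n|\le C\jn^3e^{(L-\eps_1)n},\qquad n\ge0 .
\]
The weight is at most $e^{Ln/2}$ and $\frac32L<\eps_1$, so the sum over $n$ is bounded.
\end{proof}

\section{Bilinear estimates}

\begin{proposition}\label{prop-N}
For $0\le\rho\le5\delta$ and series $f,\tilde f$ with nonnegative modes,
\begin{align}
\|\cN(f)-\cN(\tilde f)\|_\rho&\le C\big(1+\|f\|_{1,\rho}+\|\tilde f\|_{1,\rho}\big)\|f-\tilde f\|_{1,\rho},\label{N0}\\
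\|\cN(f)\|_{1,\rho}&\le C\big(1+\|f\|_{1,\rho}\big)\big(1+\|f\|_{2,\rho}\big).\label{N1}
\end{align}
The remainder \eqref{defg} satisfies
\begin{equation}\label{gbound}
\|g(t)\|_{1,\rho}\le C(1+Y(t))^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be divergence free and tangent to $\pt\Omega$. Then
\[
\pt_yU_r=-\frac{U_r+\pt_\theta U_\theta}r,\qquad
\frac{U_r}y=\int_0^1(\pt_yU_r)(\sigma y)\,d\sigma,\qquad
y\pt_y\Big(\frac{U_r}y\Big)=\pt_yU_r-\frac{U_r}y .
\]
The set $D_\rho\cup(0,L)$ is stable under $y\mapsto\sigma y$ for $0<\sigma\le1$, and the weight at $\sigma y$ is at least the weight at $y$. Hence $\|U_r/y\|_{k,\rho}\le C\|U\|_{k+1,\rho}$ for $k=0,1$. In polar components,
\[
\eta\,U\cdot\nabla V=\frac\eta{1-y/L}\,\frac{U_r}y\,(ZV_r,\ ZV_\theta)+\frac\eta rU_\theta\,(\pt_\theta V_r-V_\theta,\ \pt_\theta V_\theta+V_r).
\]
The product inequality and Leibniz's rule now give
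\[
\|\eta\,U\cdot\nabla V\|_\rho\le C\|U\|_{1,\rho}\|V\|_{1,\rho},\qquad
\|\eta\,U\cdot\nabla U\|_{1,\rho}\le C\|U\|_{1,\rho}\|U\|_{2,\rho}.
\]
With Lemma~\ref{lem-ell} and \eqref{Theta-an}, this proves \eqref{N0} and \eqref{N1}.

For \eqref{gbound}, note that $\|F\|_{H^3(\{y>\delta\})}\le C(1+Y)^2$. The functions $(1-\eta)F$ and $(2\chi'\pt_y+\chi'')(r^{1/2}W)$ vanish for $y\le5\delta$. So their norms in $X^1_\rho$ equal their norms in $X^1_0$, which are at most $C(1+Y)^2$ by \eqref{embed}. With Lemma~\ref{lem-ell}, this bounds the first two terms of \eqref{defg}.

For the third, the Cauchy--Schwarz inequality gives $|c_n|\le C\sqrt n\,\|F\|_{L^2(\{r>R\})}$. Where $\chi\ne0$, \eqref{ratio} gives
\[
e^{\frac12n(\rho-\Re y)_+}|r/R|^n\le e^{-\frac14n(L-\Re y)}\le e^{-n\delta/4}.
\]
This factor absorbs all powers of $n$.
\end{proof}

\section{Estimates away from the boundary}

\begin{proposition}\label{prop-far}
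For every $K$ there are $T_K\in(0,1]$ and $C_K$, independent of $\nu$, with the following property. If $t_1\le T_K$ and $\|w(t)\|_{1,3\delta}\le K$ on $[0,t_1]$, then $Y(t)\le C_K$ on $[0,t_1]$.
\end{proposition}

\begin{proof}
The energy estimate for \eqref{Stokes} is
\[
\tfrac d{dt}\|v\|_{L^2}\le\|\nabla\Theta\|_{L^\infty}\|v\|_{L^2}+\|\Theta\cdot\nabla\Theta-\nu\Delta\Theta\|_{L^2}.
\]
By Lemma~\ref{lem-Theta}, $\|v\|_{L^2}\le C$ on $[0,1]$.

The interval $[\delta,2\delta]$ is a compact subset of $D_{3\delta}$. By Lemma~\ref{lem-ell} and Cauchy's estimates, the derivatives of $v=\cV w$ of order at most five are bounded by $C_K$ on the annulus $\delta\le y\le2\delta$. This annulus contains the support of $\nabla\zeta$. Let $E=\|\zeta\omega\|_{H^3(\RR^2)}$. Then \eqref{divcurl}, applied to $\zeta v$, gives $Y\le C_K+CE$. Moreover,
\[
(\pt_t+u\cdot\nabla-\nu\Delta)(\zeta\omega)=\omega\,u\cdot\nabla\zeta-2\nu\nabla\zeta\cdot\nabla\omega-\nu\omega\Delta\zeta ,
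\]
and the right side is bounded in $H^3$ by $C_K$. For $|\alpha|\le3$, the embedding $H^2\subset L^\infty$ gives
\[
\|[\pt^\alpha,u\cdot\nabla](\zeta\omega)\|_{L^2}\le C\|\nabla u\|_{H^3(\{y>\delta\})}E\le C(1+Y)E .
\]
The $H^3$ energy estimate on $\RR^2$ is therefore $E'\le C_K(1+E^2)$. Since $E(0)\le C$ by Lemma~\ref{lem-data}, the claim follows.
\end{proof}

\section{Nonlinear analysis}\label{sec-nonlinear}

Set $K_0=C_1C_0+1$ and $K=C_1K_0+1$. We first check that the solution remains analytic for a short time, which may depend on $\nu$. This justifies the uniform estimate that follows.

\begin{lemma}\label{lem-local}
For each $\nu$ there is $\sigma_\nu>0$ with the following property. If $t_0\in[0,1]$, $\rho\le5\delta$ and $\|w(t_0)\|_{1,\rho}\le K_0$, then $w(t)\in X^1_\rho$ and $\|w(t)\|_{1,\rho}\le K$ for $t_0\le t\le\min\{t_0+\sigma_\nu,1\}$.
\end{lemma}

\begin{proof}
Regard $g$ in \eqref{DuhS} as given. It is bounded in $X^1_{5\delta}$ on $[0,1]$ by \eqref{gbound}. Consider the ball $\sup_t\|\tilde w(t)\|_{1,\rho}\le K$ over a time interval of length $\sigma_\nu$. By the smoothing estimate of Proposition~\ref{prop-S} and by \eqref{N0}, the size and the Lipschitz constant of the integral term on this ball are $O(\sqrt{\sigma_\nu})$. The implied constants depend on $\nu$ and $\sup Y$, but not on $t_0$ or $\rho$. So for small $\sigma_\nu$ the equation has a solution $\tilde w$ in the ball, by contraction.

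It remains to see that $\tilde w=w$ for real $y$. By \eqref{reg} and \eqref{embed}, the function $m=1+\|w\|_{1,0}+\|\tilde w\|_{1,0}$ belongs to $L^8$ in time. Put $q=\|w-\tilde w\|_{1,0}\le m$. The same estimates with $\rho=0$, followed by H\"older's inequality, give
\[
q(t)\le C\nu^{-1/2}\int_{t_0}^t(t-s)^{-1/2}mq\,ds\le C\nu^{-1/2}\Big(\int_{t_0}^tm^4q^4\,ds\Big)^{1/4}.
\]
Thus $q$ is bounded, and Gronwall's lemma gives $q=0$.
\end{proof}

\begin{proposition}\label{prop-uniform}
There is $\beta$, independent of $\nu$, such that with $\rho(t)=4\delta-\beta t$ and $T=\delta/(2\beta)$,
\[
\|w(t)\|_{1,\rho(t)}\le K_0,\qquad Y(t)\le C\qquad\text{for }0\le t\le T .
\]
\end{proposition}

\begin{proof}
Take $\beta$ so large that $T\le T_K$. It suffices to prove the following claim: if $\|w(t)\|_{1,\rho(t)}\le K$ on $[0,t_1]$, where $t_1\le T$, then $\|w(t)\|_{1,\rho(t)}\le K_0$ there. Indeed, the bound $K_0$ holds at $t=0$, and Lemma~\ref{lem-local} and the claim extend it to $[0,T]$ in steps of length $\sigma_\nu$. Proposition~\ref{prop-far} then bounds $Y$.

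Assume the hypothesis of the claim. Constants below may depend on $K$, but not on $\beta$. By Proposition~\ref{prop-far}, $Y\le C$ on $[0,t_1]$. For $0<\eps<\delta/2$, put $d(t,\rho)=\rho(t)-\rho-\eps$ and
\[
B=\sup\big\{d(t,\rho)^{1/2}\|w(t)\|_{2,\rho}:\ 0\le t\le t_1,\ \rho\ge3\delta,\ d(t,\rho)>0\big\}.
\]
Because $\eps>0$, \eqref{Cauchy} shows that $B$ is finite. On the same set of $(t,\rho)$, \eqref{N1} and \eqref{gbound} give
\begin{equation}\label{source}
\|(\cN(w)+g)(t)\|_{1,\rho}\le C(1+B)\,d(t,\rho)^{-1/2}.
\end{equation}

We apply the first inequality of \eqref{Cauchy} to each term of \eqref{DuhS}, with $t_0=0$. For the initial term take $\rho'=5\delta$. At time $s$ take $\rho'=\rho+\frac12d(s,\rho)$, so that $d(s,\rho')=\frac12d(s,\rho)$. By Proposition~\ref{prop-S} and \eqref{source},
\[
|w(t)|_{2,\rho}\le C+C(1+B)\int_0^td(s,\rho)^{-3/2}\,ds\le C+\frac{C(1+B)}\beta\,d(t,\rho)^{-1/2}.
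\]
Since $\|w\|_{2,\rho}\le|w|_{2,\rho}+CY$, we get $B\le C+C(1+B)/\beta$. For large $\beta$ it follows that $B\le C$, uniformly in $\eps$. Using \eqref{DuhS} and \eqref{source} once more,
\[
\|w(t)\|_{1,\rho}\le C_1C_0+C\int_0^td(s,\rho)^{-1/2}\,ds\le C_1C_0+\frac C\beta\le K_0
\]
for large $\beta$. Letting $\eps\to0$ and then $\rho\uparrow\rho(t)$ proves the claim.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

On $[0,T]$ we have $\rho(t)\ge\frac72\delta$. So Proposition~\ref{prop-uniform} and \eqref{Cauchy} give $\|w\|_{2,3\delta}+Y\le C$. For $\rho=3\delta$ and $0<y\le\delta$ the weight is at least $e^{\delta|n|}$. By Lemma~\ref{lem-ell}, the velocity $u=u^\nu$ therefore satisfies
\begin{equation}\label{unif}
\sum_ne^{\delta|n|}\sup_{0<y\le\delta}\big(\jn|u_n|+|y\pt_yu_n|\big)+\|u\|_{W^{1,\infty}(\{y>\delta\})}+\|\nabla u\|_{H^1(\{y>\delta\})}\le C ,
\end{equation}
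where $u_n=(u_{r,n},u_{\theta,n})$.

\subsection{The vorticity bound}

By Proposition~\ref{prop-N}, the source $\nu bw+\cN(w)+g$ in \eqref{DuhG} is bounded in $X^0_{3\delta}$. Lemma~\ref{lem-G} then gives
\begin{equation}\label{dyw}
\|\pt_yw(t)\|_{3\delta}\le C(\nu t)^{-1/2}+C\int_0^t(\nu(t-s))^{-1/2}\,ds\le C(\nu t)^{-1/2}.
\end{equation}
By \eqref{curlW}, and because $\omega^\nu$ is real, $|\omega^\nu|\le C(\nu t)^{-1/2}$ for $0\le y\le\delta$. For $y>\delta$ the vorticity is bounded, by \eqref{unif}. This proves \eqref{vort}.

\begin{remark}
Only the initial term in \eqref{dyw} is singular at $t=0$. If $\sum_n\sup_{[1,1+\delta_0]}|\omega^\nu_{0,n}|\le C$, then $\|\pt_yw(0)\|_0\le C$ by \eqref{curlW}. An integration by parts gives $\|\pt_yG(\nu t)w(0)\|_0\le C$. In that case $\|\omega^\nu(t)\|_{L^\infty(\Omega)}\le C(1+\sqrt{t/\nu})$, which contains \cite[Remark 1.3]{NN22}.
\end{remark}

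\subsection{The inviscid limit}

We first show that the viscous term tends to zero. For $0<y\le\delta$, use Lemma~\ref{lem-G} either with $j=2$, or with $j=1$ and Cauchy's estimate on a disk of radius $\delta y/4$. This gives
\[
|\pt_y^2G_n(\tau)f_n(y)|\le C\min\{\tau^{-1},y^{-1}\tau^{-1/2}\}\|f_n\|_{3\delta}\le Cy^{-1/2}\tau^{-3/4}\|f_n\|_{3\delta}.
\]
By \eqref{DuhG}, $\sum_n|\pt_y^2w_n|\le Cy^{-1/2}(\nu t)^{-3/4}$. With \eqref{curlW} and \eqref{dyw}, we obtain
\begin{equation}\label{visc}
\nu|\Delta u^\nu|=\nu|\nabla\omega^\nu|\le C\nu^{1/4}t^{-3/4}y^{-1/2},\qquad0<y\le\delta .
\end{equation}

Now let $\tilde u=u^\nu-u^\mu$ for two viscosities $\nu,\mu$. This field is square integrable, bounded, divergence free and tangent to $\pt\Omega$. It solves
\[
\pt_t\tilde u+u^\mu\cdot\nabla\tilde u+\tilde u\cdot\nabla u^\nu+\nabla(p^\nu-p^\mu)=\nu\Delta u^\nu-\mu\Delta u^\mu .
\]
By \eqref{unif}, $|\tilde u\cdot\nabla u^\nu|\le C|\tilde u|+C\mathbf 1_{\{y\le\delta\}}|\tilde u_r|/y$. Use $\pt_y(r\tilde u_r)=-\pt_\theta\tilde u_\theta$ and Hardy's inequality, and bound the modes $|n|>N$ by \eqref{unif}. For every $N\ge1$ this gives
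\[
\|\tilde u_r/y\|_{L^2(\{y<\delta\})}\le C\|\pt_\theta\tilde u_\theta\|_{L^2(\{y<\delta\})}\le CN\|\tilde u\|_{L^2}+Ce^{-\delta N}.
\]
Take the inner product of the equation with $\tilde u$. Estimating the viscous terms by \eqref{visc} for $y\le\delta$ and by \eqref{unif} for $y>\delta$, we find
\begin{equation}\label{rel}
\tfrac d{dt}\|\tilde u\|_{L^2}^2\le C_2N\|\tilde u\|_{L^2}^2+Ce^{-2\delta N}+C(\nu^{1/4}+\mu^{1/4})t^{-3/4}.
\end{equation}
Here $C_2$ depends only on the bound \eqref{unif} for $u^\nu$. Decrease $T$ so that $C_2T\le\delta$. Gronwall's lemma gives
\[
\sup_{0\le t\le T}\|u^\nu-u^\mu\|_{L^2}^2\le Ce^{\delta N}\big(\|u_0^\nu-u_0^\mu\|^2_{L^2}+\nu^{1/4}+\mu^{1/4}\big)+Ce^{-\delta N}.
\]
Let $\nu,\mu\to0$ and then $N\to\infty$. We see that $u^\nu-u_0$ is Cauchy in $C([0,T];L^2)$, so \eqref{limit} holds for a unique field $u^0$. This field is divergence free and tangent to $\pt\Omega$, equals $u_0$ at $t=0$, and inherits \eqref{unif}. The strong convergence lets us pass to the limit in the weak form of \eqref{NS}, so $u^0$ solves \eqref{Euler}.

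Finally, let $\bar u\in u_0+C([0,T];L^2)$ be an Euler solution with initial value $u_0$. Suppose that it satisfies \eqref{unif} with some constant. Then $|\bar u_r|\le Cy$, so $\bar u\cdot\nabla\bar u$, and hence $\pt_t\bar u$, is bounded in $L^2$. The computation above applies with $\bar u$ in place of $u^\mu$ and $\mu=0$. Suppose instead that $\bar u$ is a classical solution, in the sense that it is bounded and $\nabla\bar u\in L^\infty(0,T;L^2\cap L^\infty)$. Write the nonlinear terms as $u^\nu\cdot\nabla\tilde u+\tilde u\cdot\nabla\bar u$. Then \eqref{rel} holds with $\mu=0$, with a constant in place of $C_2N$, and without the term $e^{-2\delta N}$. In both cases $u^\nu\to\bar u$, so $\bar u=u^0$. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
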